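\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\DeclareMathOperator{\Conv}{Conv}

\begin{document}

\title{A Short Proof of the Gains from\\ Sequential Non-Bayesian Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Azrieli and Das identify conditions under which a sender who faces a biased receiver does strictly better with several experiments than with one. We give short proofs of their four main results under the same hypotheses. The main device is to compare stopping with continuing under artificial weights on the signals, chosen so that the receiver is right on average. Their separate analyses of linear and Crawford-Sobel preferences then reduce to one application of Jensen's inequality, which also covers any strictly concave payoff from the receiver's error.

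\vspace{4mm}
\noindent Keywords: persuasion, non-Bayesian updating, sequential experiments.
\end{abstract}

\section{Introduction}

In the persuasion model of \citet{KG} the timing of information is immaterial, because a Bayesian receiver responds to several experiments just as to the single experiment that combines them. \citet{dCZ} replace this receiver with one whose belief is a distortion of the Bayesian posterior, and \citet{AD}, henceforth AD, show that timing then matters. Their receiver never rules out a state, but comes to accept a message that is repeated often enough.

The main results of AD are four propositions, one for each of four classes of environments. With two actions, a sequence of experiments always beats a single one exactly when the bias is `weakly Bayes plausible'. With linear preferences, and again with the preferences of \citet{CS}, it does so whenever the bias is `balanced'. With common preferences it does so exactly when one experiment cannot deliver the full-information payoff. We prove all four. Our Propositions \ref{prop-two} and \ref{prop-common} are their Propositions 1 and 3, and our Proposition \ref{prop-concave} contains both their Proposition 2 and their Proposition 4.

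The idea is as follows. The sender decides separately after each signal whether to go on. To improve on an experiment it is therefore enough that continuing beats stopping on average under \emph{some} weights on its signals, and these need not be the true probabilities. Both conditions on the bias say that convenient weights exist. Under weak Bayes plausibility the weights make the receiver's average belief equal to the prior. Some signal must then leave the sender with the worse of the two actions, and there continuing can only help. Under balancedness the weights make the receiver's error in estimating the state average to zero, so that
\[
\text{average payoff from stopping}\ \le\ \text{payoff at zero error}\ \le\ \text{average payoff from continuing}.
\]
The first inequality is Jensen's, and the second holds because the sender can repeat the truth. One of them is strict because the receiver is never certain.

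This chain of inequalities is the new step, and it replaces the two longest proofs in AD. For two actions and for common preferences the ideas remain theirs, and we only put them in a more direct form. Subsection \ref{subsec-compare} gives the details of the comparison.

\subsection{Related literature}

The model and the conditions on the bias are taken from AD, who attribute weak Bayes plausibility to \citet{Cripps}. The two ways of continuing that we use are also theirs: pushing the receiver toward an interior belief, and revealing the state repeatedly. The balancing weights appear in their proofs as well, as a means of selecting one posterior before payoffs are compared. The construction of signals with prescribed posteriors is the splitting argument of \citet{AM} and \citet{KG}.

\citet{Kob} and \citet[Section 4.2.3]{YY} show that, under regularity conditions, timing is irrelevant in all environments precisely when updating is divisible in the sense of \citet{Cripps}. For a non-divisible rule their theorems produce some environment in which timing matters. They do not give a gain throughout a prescribed class of environments, and we know of no proof of AD's four propositions other than the original one.

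\section{The model}

\subsection{Environment}

The state space $\Omega$ is finite and has at least two elements. Beliefs are vectors in the simplex $\Delta(\Omega)\subseteq\RR^\Omega$. A belief is \emph{interior} if it has full support, $\Delta^o(\Omega)$ is the set of interior beliefs, and $\delta_\omega$ is the point mass at $\omega$.

A sender S and a receiver R share a prior $\mu_0\in\Delta^o(\Omega)$. If R takes action $a\in A$ in state $\omega$, then R gets $u(\omega,a)$ and S gets $v(\omega,a)$. At each belief $\rho$, R has a best response $\hat a(\rho)$, with ties resolved in favor of S. An \emph{experiment} assigns to each state a distribution over finitely many signals. We write $T$ for the set of Bayesian posteriors that it induces from $\mu_0$ with positive probability. The posteriors average to the prior, so $\mu_0\in\Conv(T)$.

\subsection{Biased updating}

A \emph{bias} is a map $D:\Delta^o(\Omega)\times\Delta(\Omega)\to\Delta(\Omega)$. If R believes $\nu$ and sees a signal for which Bayes rule would lead from $\nu$ to $t$, then R moves to $D(\nu,t)$. We call $D$ \textbf{interior} if all its values are interior beliefs. In that case it can be iterated: put $D^0(\nu,t)=\nu$ and $D^{n}(\nu,t)=D(D^{n-1}(\nu,t),t)$.

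\begin{definition}
An interior bias has \textbf{eventual learning} if $D^n(\nu,t)\to t$ for all $\nu\in\Delta^o(\Omega)$ and $t\in\Delta(\Omega)$. It has \textbf{eventual learning of states} if this holds whenever $t$ is a point mass.
\end{definition}

Given an experiment and a posterior $\mu\in T$, we abbreviate R's belief to
\[
\nu_\mu=D(\mu_0,\mu).
\]

\subsection{Sequential persuasion}

A \emph{sequential strategy} tells S, after each history of signals, either to stop or to run a further experiment, and it stops after finitely many rounds. R applies $D$ after every signal, with the current belief in the role of the prior, and acts once S stops. The expected payoff of S is computed from the true distribution of states and signals.

Let $V_D(\mu_0)$ be the maximal payoff of S from a single experiment. As in AD, this maximum is taken to exist (see Subsection \ref{subsec-max}). S \emph{gains from sequential persuasion} if some sequential strategy pays strictly more than $V_D(\mu_0)$.

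We use three immediate observations about the model.

\medskip
\noindent\textbf{(A) Inducing a posterior.} If the prior is $\nu\in\Delta^o(\Omega)$ and $c>0$, a signal that has probability
\begin{equation}\label{eqn-signal}
c\,t(\omega)/\nu(\omega)
\end{equation}
in each state $\omega$ has Bayesian posterior $t$. For small $c$ it is one of the two signals of a binary experiment, and if $t$ is interior it has positive probability in every state. If $\nu=\sum_j c_jt_j$ is a convex combination with positive weights, the signals for the pairs $(c_j,t_j)$ together form an experiment.

\medskip
\noindent\textbf{(B) Repeated revelation.} Suppose R believes $\nu$, and choose an integer $n_\omega\ge1$ for each state. S can run the fully revealing experiment and, if it shows $\omega$, repeat it until it has been run $n_\omega$ times. In state $\omega$, R then ends at $D^{n_\omega}(\nu,\delta_\omega)$ with probability one.

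\medskip
\noindent\textbf{(C) One posterior suffices.} Fix an experiment. Suppose that for some $\mu\in T$, with the state distributed according to $\mu$ and R starting from $\nu_\mu$, some continuation pays S strictly more than stopping. Then S strictly improves on the experiment by using that continuation after $\mu$ and stopping after all other posteriors.

\section{Two actions}

\begin{definition}\label{def-two}
A \textbf{2-action environment} has $A=\{a,a'\}$ and state-independent sender payoffs $v(a)>v(a')$. R takes $a'$ at the prior, and takes $a$ at some interior belief.
\end{definition}

The first example shows how S can continue after an unfavorable signal.

\begin{example}\label{ex-judge}
Take AD's version of the prosecutor's problem. A belief is the probability of guilt, the prior is $1/4$, R convicts at beliefs of at least $1/2$, and $D(\nu,t)=(\nu+t)/2$. The best experiment has posteriors $0$ and $3/4$. After the posterior $0$ the defendant is surely innocent, but R believes $1/8$. Two signals of the form (\ref{eqn-signal}), with $t=3/4$ and $c=1/8$, move R to $7/16$ and then to $19/32$. Under innocence they have probabilities $1/28$ and $1/18$, so running the two experiments raises the probability of conviction. \hfill\qed
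\end{example}

In general we need to know that an unfavorable signal exists.

\begin{definition}
$D$ is \textbf{weakly Bayes plausible} if, for all $\nu\in\Delta^o(\Omega)$ and finite $T\subseteq\Delta(\Omega)$,
\[
\nu\in\Conv(T)\quad\Longrightarrow\quad \nu\in\Conv\{D(\nu,\mu):\mu\in T\}.
\]
\end{definition}

\begin{proposition}\label{prop-two}
For an interior bias $D$ with eventual learning, the following are equivalent:\\
(i) $D$ is weakly Bayes plausible;\\
(ii) there is a gain from sequential persuasion in each 2-action environment.
\end{proposition}

\section{Linear and Crawford-Sobel preferences}

Now let $\Omega\subseteq\RR^k$ and $A=\RR^k$, and write $m(\rho)=\sum_\omega\rho(\omega)\,\omega$ for the mean of a belief $\rho$. AD study two such classes of environments. In a \emph{linear environment}, $\Conv(\Omega)$ has full dimension, $\hat a=m$, and $v(\omega,a)=\beta\cdot a$ with $\beta\ne0$. In a \emph{Crawford-Sobel environment}, $k=1$, $u(\omega,a)=-(a-\omega)^2$, so that again $\hat a=m$, and $v(\omega,a)=-(a-\omega-b)^2$ with $b\in\RR$. In both classes the payoff of S is concave in R's error $a-\omega$.

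\begin{definition}
In a \textbf{concave environment}, $\hat a=m$ and
\[
v(\omega,a)=w(\omega)+\psi(a-\omega),
\]
where $w:\Omega\to\RR$ is arbitrary, and $\psi:\RR^k\to\RR$ is either strictly concave, or linear and not constant on $\Omega$.
\end{definition}

A linear environment is concave with $w(\omega)=\beta\cdot\omega$ and $\psi(z)=\beta\cdot z$; full dimension ensures that $\psi$ is not constant on $\Omega$. A Crawford-Sobel environment is concave with $w=0$ and $\psi(z)=-(z-b)^2$, for every value of $b$. The next example shows why we change the weights on the signals.

\begin{example}
Let $\Omega=\{0,1\}$, $\mu_0=1/2$ and $v(\omega,a)=a$, where a belief is the probability of state $1$. Suppose R moves half of the way to the Bayesian posterior after bad news, and three quarters of the way after good news. Full revelation leaves R at $1/4$ or $7/8$ and pays $9/16$. Repeating the truth many times after both signals pays about $1/2$, so under the true probabilities continuing looks unattractive.

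Now put weight $1/3$ on the posterior $0$ and weight $2/3$ on the posterior $1$. The beliefs of S and those of R both average to $2/3$, and so does the payoff from stopping. One more revelation in state $0$, and many more in state $1$, give an average close to $\frac13\cdot\frac18+\frac23\cdot1>\frac23$. Hence continuing is profitable after at least one of the two signals. \hfill\qed
\end{example}

The following condition says that such weights always exist.

\begin{definition}
$D$ is \textbf{balanced} if, for all $\nu\in\Delta^o(\Omega)$ and finite $T\subseteq\Delta(\Omega)$,
\[
\nu\in\Conv(T)\quad\Longrightarrow\quad 0\in\Conv\{D(\nu,\mu)-\mu:\mu\in T\}.
\]
\end{definition}

\begin{proposition}\label{prop-concave}
Let $D$ be a balanced interior bias with eventual learning of states. There is a gain from sequential persuasion in each concave environment, and hence in each linear environment and each Crawford-Sobel environment.
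\end{proposition}

\section{Common preferences}

Finally let $u=v$, and put $M(\omega)=v(\omega,\hat a(\delta_\omega))=\max_a v(\omega,a)$.

\begin{proposition}\label{prop-common}
Let $u=v$, and let $D$ be an interior bias with eventual learning of states. The supremum of the payoff of S over sequential strategies is $\sum_\omega\mu_0(\omega)M(\omega)$. Thus S gains from sequential persuasion exactly when $V_D(\mu_0)$ is below this number.
\end{proposition}

AD's corollary follows at once.

\begin{corollary}
In the setting of Proposition \ref{prop-common}, suppose that no action optimal in some state $\bar\omega$ is a best response to any belief of the form $D(\mu_0,\mu)$. Then S gains from sequential persuasion.
\end{corollary}

Indeed, the best experiment pays less than $M(\bar\omega)$ in state $\bar\omega$, and at most $M(\omega)$ in every other state $\omega$.

\section{Discussion}

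\subsection{Comparison with the original proofs}\label{subsec-compare}

For linear and Crawford-Sobel preferences, AD first select a posterior by the sign of R's mean error and then compute what continuing there is worth. In the linear case they distinguish whether one-shot persuasion is valuable, and in each of the two cases they partition the states and evaluate the resulting strategy. In the Crawford-Sobel case they prove a separate selection lemma with two alternatives, distinguish the signs of $b$, and derive the case $b=0$ from the result on common preferences. We compare payoffs first and select the posterior last, and none of these steps is then needed. Two of their observations survive, each as a single line: the balanced average of the posteriors has full support, and R overestimates the lowest state.

Averaging also removes a small difficulty. In Case ii of AD's proof for linear environments, a strict inequality is deduced from the non-emptiness of a set $C^-$ of states. The relevant sum is weighted by the selected posterior, which need not have full support, so that step requires a more careful selection. In our proof the states are weighted by a full-support belief.

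For two actions the saving is smaller. AD prove a lemma on reaching a neighborhood of any interior belief by a strategy with a stopping rule. We need only cross one hyperplane, and since S has nothing to lose, a fixed list of experiments does this. The converse is their separation argument. For common preferences we use their strategy and justify the limit with a bound on regret.

\subsection{Existence of an optimal experiment}\label{subsec-max}

The proofs of the gains in Propositions \ref{prop-two} and \ref{prop-concave} improve on an arbitrary experiment. The existence of a best experiment matters only for restating this as a payoff above $V_D(\mu_0)$.

Proposition \ref{prop-two} would be false if $V_D(\mu_0)$ were merely a supremum. In Example \ref{ex-judge}, change $D$ by setting $D(1/4,t)=1/2$ for all $t>1/4$. The bias is still interior. It is weakly Bayes plausible because R always moves in the same direction as a Bayesian. It has eventual learning because, for a fixed $t$, the exceptional rule is applied at most once. The experiment with posteriors $0$ and $1/4+\eta$ convicts with probability $1/(1+4\eta)$. The one-shot supremum is therefore the payoff from sure conviction, which no strategy exceeds.

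\appendix

\section{Proofs}

\noindent\textbf{Proof of Proposition \ref{prop-two}}

\smallskip

(i)$\Rightarrow$(ii). Put $h(\omega)=u(\omega,a)-u(\omega,a')$, so that R takes $a$ at $\rho$ exactly when $h\cdot\rho\ge0$. By Definition \ref{def-two}, $h\cdot\mu_0<0$, while $h\cdot\rho\ge0$ for some interior $\rho$. Hence $h$ has a positive coordinate, and we can fix an interior $t$ with $h\cdot t>0$.

Take any experiment. By (i), $\mu_0$ is a convex combination of the beliefs $\nu_\mu$, so $h\cdot\nu_\mu<0$ for some $\mu\in T$. Stopping at this $\mu$ pays $v(a')$. By eventual learning, $h\cdot D^n(\nu_\mu,t)>0$ for some $n$. After $\mu$, let S run $n$ binary experiments, the $j$th of which contains a signal (\ref{eqn-signal}) for the prior $D^{j-1}(\nu_\mu,t)$ and the posterior $t$. In every state these $n$ signals all occur with positive probability, and then R ends at $D^n(\nu_\mu,t)$ and takes $a$. In any other event S gets at least $v(a')$. Now apply (C).

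\smallskip

(ii)$\Rightarrow$(i). If (i) fails, there are an interior $\mu_0$ and a finite set $T$ such that $\mu_0$ lies in $\Conv(T)$ but not in $\Conv\{D(\mu_0,\mu):\mu\in T\}$. Strict separation gives $x\in\RR^\Omega$ and $y\in\RR$ with
\[
x\cdot\mu_0<y<x\cdot D(\mu_0,\mu)\qquad\text{for all }\mu\in T.
\]
The prior $\mu_0$ and the payoffs $u(\omega,a)=x(\omega)$, $u(\omega,a')=y$, $v(a)=1$, $v(a')=0$ define a 2-action environment. By (A), some experiment has all its posteriors in $T$. It pays $1$, and no strategy pays more. \hfill\qed

\bigskip

\noindent\textbf{Proof of Proposition \ref{prop-concave}}

\smallskip

S cannot affect the term $w(\omega)$, so we drop it. Take any experiment. Since $D$ is balanced, there is a probability distribution $\gamma$ on $T$ with
\[
p:=\sum_{\mu\in T}\gamma(\mu)\,\mu=\sum_{\mu\in T}\gamma(\mu)\,\nu_\mu .
\]
Draw $\mu$ according to $\gamma$ and then $\omega$ according to $\mu$, and let $\EE$ denote expectation for this draw. The state has distribution $p$, which has full support because every $\nu_\mu$ does. Define
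\[
Z=m(\nu_\mu)-\omega,\qquad Y=\sup_{n\ge1}\ \psi\big(m(D^n(\nu_\mu,\delta_\omega))-\omega\big).
\]
Stopping pays $\psi(Z)$. By (B), continuing can pay arbitrarily close to $Y$ in all states at once; $Y$ is finite because $\psi$ is continuous and the errors are bounded. We have $\EE Z=m(p)-m(p)=0$, and $Y\ge\psi(0)$ by eventual learning of states. Jensen's inequality therefore gives
\[
\EE\,\psi(Z)\ \le\ \psi(0)\ \le\ \EE\,Y .
\]
One of these inequalities is strict, since every state has positive probability and R's beliefs are interior. If $\psi$ is strictly concave, the first is strict, because $Z\neq0$ whenever $\omega$ is an extreme point of $\Conv(\Omega)$. If $\psi$ is linear, the second is strict, because the term $n=1$ already exceeds $\psi(0)=0$ whenever $\omega$ minimizes $\psi$ on $\Omega$.

Hence $\EE[Y\mid\mu]>\EE[\psi(Z)\mid\mu]$ for some $\mu$ with $\gamma(\mu)>0$. Given $\mu$, the state is distributed according to $\mu$, just as in the actual game. Now apply (C). \hfill\qed

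\bigskip

\noindent\textbf{Proof of Proposition \ref{prop-common}}

\smallskip

No strategy pays more than $M(\omega)$ in state $\omega$. For the reverse bound, let $r(\omega,a)=M(\omega)-v(\omega,a)\ge0$. Since $u=v$, R minimizes the expectation of $r$, so for every belief $\rho$ and state $\omega$,
\[
\rho(\omega)\,r(\omega,\hat a(\rho))\ \le\ \sum_{\omega'}\rho(\omega')\,r(\omega',\hat a(\rho))\ \le\ \sum_{\omega'}\rho(\omega')\,r(\omega',\hat a(\delta_\omega)).
\]
As $\rho\to\delta_\omega$ the right side tends to $r(\omega,\hat a(\delta_\omega))=0$, and hence $r(\omega,\hat a(\rho))\to0$. By (B) and eventual learning of states, S can therefore come arbitrarily close to $M(\omega)$ in all states at once. \hfill\qed

\end{document}
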